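\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Topological concordance and Casson moves]
{Topological concordance, Casson moves, \\ and generalized Seifert matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe topological concordance of links in three-dimensional terms. A Casson move sums a link with iterated Whitehead curves that lie in handlebodies in its complement. The two links involved in such a move have identical generalized Seifert matrices for suitable C-complexes, and their exteriors are related by a homology equivalence with arbitrary local coefficients. The main theorem says that two links are topologically concordant if and only if they are related by two ribbon concordances and one Casson move, and it has a version for surfaces of any genus. Thus a smooth concordance invariant that depends only on Seifert matrices is automatically a topological one. This answers a question of Simian on the algebraic concordance of links. We also deduce that every topologically slice link is smoothly concordant to the result of a Casson move on a ribbon link.
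\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Two links in $S^3$ are \emph{concordant} if they are joined by disjoint annuli in $S^3\times I$. The annuli may be required to be smooth or only locally flat, and the two relations are different. A smooth concordance can be written down as a finite sequence of births, saddles and deaths, and many invariants are shown to be concordance invariants by following them through such a sequence. A locally flat concordance comes with no such description.

In this paper, we show that one additional move accounts for the difference, and that this move is invisible to Seifert matrices and to twisted homology. The prototype is Freedman's theorem that knots with Alexander polynomial one are topologically slice \cite{FQ}. Friedl and Teichner \cite{FT} found further topologically slice knots, and Cochran, Friedl and Teichner \cite{CFT} produced many more by infecting slice links with string links. Hedden, Livingston and Ruberman \cite{HLR} then proved that some topologically slice knots are not smoothly concordant to any knot with Alexander polynomial one. This leaves the problem of finding a construction that does give all of them.

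There is a known answer in four dimensions. By the work of Freedman \cite{Fr} and Quinn \cite{Qu}, a knot is topologically slice exactly when it bounds a sufficiently tall Casson tower in $B^4$. Ray \cite{Ray} studied the resulting filtration of the concordance group, and Cha and Powell \cite{CP} showed that height four is enough. We use these results. Our contribution is to turn the tower into a move on the link that has good homological properties. Conant and Teichner \cite{CT} made a related comparison between gropes in three and four dimensions.

The problem that we settle with this move concerns algebraic concordance. Levine's algebraic concordance class of a knot \cite{Le} is known to be a topological invariant. For links, the role of the Seifert matrix is played by the generalized Seifert matrices of Cooper \cite{Co} and Cimasoni and Florens \cite{CF}. Topological invariance has been established for several quantities computed from them, each by its own argument (see e.g.\ \cite{CNT}). Simian recently defined algebraic concordance for the matrices themselves and proved invariance under \emph{smooth} concordance \cite[Theorem 1.12]{Si}. He asks whether topologically concordant links also have algebraically concordant generalized Seifert matrices \cite[\S 6, Question 1]{Si}. Our main theorem (Theorem \ref{thm-main}) implies that they do, and it gives the same conclusion for every smooth concordance invariant that is computed from these matrices.

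The paper is arranged as follows. Background material and an outline of the argument are in \S\ref{S2}. In \S\ref{S3}, we define Casson moves and determine their effect on link exteriors and on C-complexes. In \S\ref{S4}, we place a Casson tower in a level of a movie and cancel it against its mirror image. This leads to the main theorem in \S\ref{subsec:main}. Its consequences are collected in \S\ref{subsec:app}, and \S\ref{subsec:end} records two questions that remain open.

\section{Preparations} \label{S2}

\subsection{Basic notions}
Throughout, $Y$ is a compact, connected, oriented 3-manifold and $I=[0,1]$. Links are smooth, oriented and ordered, and they lie in $\Int Y$. The exterior of a link $L$ is denoted $X_L$.

A \emph{cobordism} from $J$ to $L$ is a compact oriented surface $\Si$, properly embedded in $(\Int Y)\times I$, with boundary $-J\times\{0\}\cup L\times\{1\}$. We allow $J$ to be empty. The cobordism is \emph{topological} if it is locally flat, and \emph{smooth} if it is a smooth submanifold. It is a \emph{concordance} if it consists of annuli that join the components of $J$ to the corresponding components of $L$.

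A smooth cobordism is described by a \emph{movie}, namely a sequence of isotopies, births, saddles and deaths leading from $J$ to $L$. It is called \emph{ribbon} if there are no deaths. Following Gordon \cite{Go}, we write $J\le L$ if there is a ribbon concordance from $J$ to $L$. A link $R\subset S^3$ is ribbon when $O\le R$ for an unlink $O$.

\subsection{Generalized Seifert matrices}
A $\mu$-colored link is a link $L=L_1\cup\dots\cup L_\mu$ in $S^3$ that is partitioned into sublinks. A \emph{C-complex} for $L$ is a union $F=F_1\cup\dots\cup F_\mu$ of connected Seifert surfaces for the $L_i$, such that any two meet only in clasps and no three meet. Given signs $\ep\in\{\pm\}^\mu$ and a class $x\in H_1(F)$, let $x^\ep$ be the result of pushing $x$ off $F$, in the normal direction $\ep_i$ along $F_i$. The matrices $A^\ep$ of the forms
$$(x,y)\longmapsto \lk(x^\ep,y),$$
all taken in one basis of $H_1(F)$, are the \emph{generalized Seifert matrices} of $F$. See \cite{CF} for details.

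\subsection{Casson towers} \label{subsec:towers}
A \emph{kinky handle} is a 2-handle $D^2\times D^2$ with finitely many self-plumbings. Its boundary contains a framed attaching circle and one framed \emph{tip} curve for each self-plumbing. A \emph{Casson tower} of height one is a kinky handle. A tower of height $h+1$ is obtained from one of height $h$ by gluing a kinky handle to each tip of the top stage, matching the framings.

We will use the following model. Let $W=S^1\times D^2$. A \emph{Whitehead surface} in $W$ is the genus one surface obtained by plumbing the annulus $S^1\times[-\frac12,\frac12]$ with a small Hopf band of either sign. Its boundary is a Whitehead curve, so it is null-homotopic in $W$. The kinky handle with one self-plumbing is $W\times I$. Its attaching circle is the boundary of a Whitehead surface in $W\times\{1\}$, framed by that surface, and its tip is the core of $W\times\{0\}$ with the product framing. A general kinky handle is a boundary connected sum of copies of this one, in which the attaching circles are summed. This is a restatement of the usual Kirby diagram, using the symmetry of the Whitehead link (see \cite[\S2]{Fr} and \cite[\S6.1]{GS}).

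Two deep theorems connect Casson towers with locally flat surfaces. The first is from \cite[\S2.2]{Qu}; see also \cite[\S8.1]{FQ} and \cite[\S5]{Gom}.

\begin{theorem}[Quinn] \label{thm-quinn}
Let $M$ be a smooth 4-manifold, and let $f\colon D^k\times\RR^{4-k}\to M$ be a homeomorphism that is a diffeomorphism near the boundary.
\begin{enumerate}
\item If $k=1$, then $f$ can be made a diffeomorphism near $D^1\times\{0\}$ by a compactly supported isotopy that is fixed near the boundary.
\item If $k=2$, then $M$ contains smooth Casson towers of every height with attaching circle $f(\partial D^2\times\{0\})$.
\end{enumerate}
\end{theorem}

The second was proved for taller towers in \cite{Fr}, and in this form it is \cite[Theorem A]{CP}.

\begin{theorem}[Freedman, Cha--Powell] \label{thm-CP}
The attaching circle of a Casson tower of height at least four bounds a locally flat disk in the tower.
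\end{theorem}

\subsection{Sketch of the proof}
Suppose that $J$ and $L$ are topologically concordant. Quinn's theorem replaces a disk in each annulus by a Casson tower and makes the rest of the concordance smooth. A tower has the form $V\times I$ for a 3-dimensional handlebody $V$, so it can be placed in a single frame of the movie. In that frame, the attaching circle $C\subset V$ appears much as an unknot appears at a birth. Saddles then join $C$ to the other components and produce a link $L'$ with $L\le L'$.

It is tempting to regard the appearance of $C$ as the extra move. However, the bands of the saddles may pass through $V$ and be tangled with $C$, so deleting $C$ need not preserve the Alexander module. We therefore leave $C$ in place and introduce a mirror image of it. The mirror image lies in a second handlebody that contains no part of the link in its interior, and the bands can be moved out of that handlebody by general position. Summing $L'$ with the mirror image is a Casson move. It turns $C$ into a knot that is ribbon in $V$, so the new link $L''$ satisfies $J\le L''$.

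\section{Casson moves and classical invariants} \label{S3}

\subsection{Casson pairs}
By a \emph{framed handlebody} we mean a union $V=B\cup W_1\cup\dots\cup W_g$, where $B$ is a 3-ball and the $W_i$ are copies of $W$ attached to $B$ along disjoint disks.

\begin{definition} \label{defn:pair}
A \emph{Casson pair of height one} is a pair $(V,S)$ of the following kind. Here $V$ is a framed handlebody, and the surface $S$ is the boundary connected sum of a disk in $B$ with one Whitehead surface in each $W_i$. The $i$-th connecting band crosses the disk $B\cap W_i$ once and misses the other attaching disks. The surface $S$ meets $\partial V$ in a single arc $\alpha\subset\partial S\cap\partial B$.

Suppose that $(V,S)$ is a Casson pair of height $h$, with $V=B\cup W_1\cup\dots\cup W_g$. For each $i$, choose a pair $(Z_i,S_i)$ of height one. Identify $W_i$ with a regular neighborhood of $\partial S_i$ in $Z_i$, using the framing given by $S_i$, in such a way that $B\cap W_i$ is the disk $W_i\cap\partial Z_i$. Then $V^+=B\cup Z_1\cup\dots\cup Z_g$ is a framed handlebody containing $V$, whose ball is the union of $B$ with the balls of the $Z_i$. We call $(V^+,S)$ a \emph{Casson pair of height $h+1$}.
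\end{definition}

A pair of height $h$ thus comes with nested handlebodies
$$S\subset V_1\subset V_2\subset\dots\subset V_h=V.$$
Their balls $B_1\subset\dots\subset B_h$ are nested too, and $V_j\cap\partial V\subset B_j$ for $j<h$. The \emph{Casson curve} of the pair is the knot $C$ obtained by pushing $\partial S$ slightly into $\Int V$.

\begin{lemma} \label{lem-pair}
Let $(V,S)$ be a Casson pair of height $h$.
\begin{enumerate}
\item Each inclusion $V_j\subset V_{j+1}$ is null-homotopic.
\item If $h\ge2$, then the Seifert form of $S$, computed in $V_2$, has a matrix $A$ that is a block sum of copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
\item The manifold $V\times I$ is a Casson tower of height $h$ with attaching circle $C\times\{1\}$, and every Casson tower arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\pi_1(V_j)$ is generated by the cores of its solid tori. In $V_{j+1}$ each core is a band sum of Whitehead curves, so it is null-homotopic.

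(2) By (1), linking numbers of curves in $V_1$ are defined in $V_2$. Let $\theta$ be the Seifert form. A basis of $H_1(S)$ is given by the cores $a_i$ of the annuli and the cores $e_i$ of the Hopf bands. The curves $a_i$ and $e_i$ are null-homologous in $Z_i$, so different values of $i$ give orthogonal blocks. The choice of framing gives $\theta(a_i,a_i)=0$. One of $\theta(a_i,e_i)$ and $\theta(e_i,a_i)$ is zero, and we orient $e_i$ so that the other is $1$. Replace $e_i$ by $e_i-\theta(e_i,e_i)a_i$ and, if necessary, exchange the two basis vectors. The block then has the stated form.

(3) We show inductively that the assertion holds with the tips equal to the cores of the $W_i\times\{0\}$. For $h=1$, this is the model in \S\ref{subsec:towers}. The next stage of a tower is formed by gluing a kinky handle $Z_i\times[-1,0]$ to each $W_i\times I$ along $W_i\times\{0\}$, with $W_i\subset Z_i$ as in Definition \ref{defn:pair}. The union of these two pieces is the kinky handle with a collar added along part of its boundary. Absorbing the collar identifies it with $Z_i\times I$, so that $W_i\times\{1\}$ is the given solid torus in $Z_i\times\{1\}$ and the new tips lie in $Z_i\times\{0\}$. Doing this for all $i$ identifies the new tower with $V^+\times I$.
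\end{proof}

\begin{definition} \label{defn:move}
Let $L\subset Y$ be a link, and let $(V,S)$ be a Casson pair of height at least four. Embed $V$ in $\Int Y$, with either orientation, so that $V\cap L=\alpha$. Replace the arc $\alpha\subset L$ by the complementary arc of $\partial S$. A \emph{Casson move} consists of finitely many such replacements, carried out in disjoint handlebodies. The new link inherits its orientation and ordering from $L$.
\end{definition}

\begin{proposition} \label{prop-top}
Links related by a Casson move are topologically concordant.
\end{proposition}

\begin{proof}
It is enough to consider one handlebody. The new link is a band sum of $L$ and the Casson curve $C$. By Lemma \ref{lem-pair} and Theorem \ref{thm-CP}, the curve $C\times\{\frac12\}$ bounds a locally flat disk in $(\Int V)\times(0,\frac12]$, and this disk misses $L\times[0,\frac12]$. A saddle in $Y\times[\frac12,1]$ completes the concordance.
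\end{proof}

\subsection{Link exteriors}
A map $f\colon X'\to X$ of connected complexes is \emph{acyclic} if it induces an isomorphism on homology with coefficients in $\ZZ[\pi_1X]$. It then does so for every local system on $X$. Moreover, $\pi_1X'\to\pi_1X$ is onto with perfect kernel, so it induces isomorphisms on the quotients by all terms of the derived series.

\begin{proposition} \label{prop-acyclic}
If $L^*$ is obtained from $L$ by a Casson move, then there is an acyclic map $X_{L^*}\to X_L$ that restricts to a homeomorphism of the boundaries and preserves meridians.
\end{proposition}

\begin{proof}
Again we may assume that there is one pair $(V,S)$, of height $h$. Let $\tau_1$ be the closure of $\partial S\sm\alpha$, and let $\tau_0$ be obtained by pushing the interior of $\alpha$ slightly into $S$. Then $\tau_i\cup\alpha$ bounds a surface $G_i$, where $G_0$ is a disk and $G_1=S$. Let $E_i$ be the exterior of $\tau_i$ in $V$. The space $X_{L^*}$ is obtained from $X_L$ by replacing $E_0$ with $E_1$.

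Put $\pi=\pi_1(V)$, and let $t$ be a small loop in $\partial V$ around one endpoint of $\alpha$. Cutting $E_i$ along $G_i$ expresses $\pi_1(E_i)$ as an HNN extension with stable letter $t$. Since $\pi_1(G_i)\to\pi$ is trivial, the map from the cut-open manifold to $V$ gives a homomorphism
$$\phi_i\colon\pi_1(E_i)\longrightarrow\pi*\langle t\rangle .$$
The manifold $E_0$ is a handlebody, and $\phi_0$ is an isomorphism.

Identify $\partial E_1$ with $\partial E_0$ by a homeomorphism that is the identity on $\partial V$ and matches the boundaries of the surfaces $G_i\cap E_i$. The fundamental group of $\partial E_i$ is generated by loops in $\partial V\sm\alpha$, the loop $t$, and a parallel of $\partial G_i$. Both $\phi_0$ and $\phi_1$ send these to their classes in $\pi$, to $t$, and to $1$, respectively. As $E_0$ is aspherical, the identification extends to a map $f\colon E_1\to E_0$ inducing $\phi_0^{-1}\phi_1$, which is onto.

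We claim that $H_q(E_1;\Lambda)=0$ for $q>0$, where $\Lambda=\ZZ[\pi*\langle t\rangle]$. Let $\wt V$ be the universal cover of $V$, and let $\wt E$ be the complement in $\wt V$ of open regular neighborhoods of all lifts of $S$. By excision and duality, $H_q(\wt V,\wt E)$ is a sum of copies of $H^{3-q}(S,\alpha)$, one for each lift. Since $\wt V$ is contractible, it follows that $\wt E$ is connected, that its homology vanishes above degree one, and that
$$H_1(\wt E)\cong\ZZ[\pi]\otimes H^1(S).$$
This isomorphism is given by linking numbers with curves on the lifts of $S$. Splitting $E_1$ along $S$ therefore gives an exact sequence
$$0\to H_2(E_1;\Lambda)\to\Lambda\otimes H_1(S)\xrightarrow{\ \psi\ }\Lambda\otimes H^1(S)\to H_1(E_1;\Lambda)\to\Lambda\xrightarrow{\ d\ }\Lambda\otimes_{\ZZ[\pi]}\ZZ .$$
The map $d$ is the boundary map of the Bass--Serre tree of $\pi*\langle t\rangle$, so it is injective.

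To compute $\psi$, we use Lemma \ref{lem-pair}. The preimage of $V_{h-1}$ in $\wt V$ is a disjoint union of copies of $V_{h-1}$, each containing one lift of $S$. A curve pushed off that lift bounds in the same copy, because $V_2\subset V_{h-1}$. Hence it has linking number zero with every curve on every other lift. Up to the choice of conventions, $\psi$ is therefore given by $tA-A^T$. This is a block sum of copies of $\left(\begin{smallmatrix}0&t\\-1&0\end{smallmatrix}\right)$, so it is invertible, and the claim follows.

Thus $f$ induces a homology isomorphism of finite free $\Lambda$-complexes, and so a chain homotopy equivalence. In particular, it induces an isomorphism with any local coefficients on $E_0$. Extend $f$ by the identity to a map $X_{L^*}\to X_L$. The Mayer--Vietoris sequence shows that this map is acyclic.
\end{proof}

\begin{example} \label{ex:unknot}
If $L$ is the unknot in $S^3$, then Proposition \ref{prop-acyclic} says that the infinite cyclic cover of $X_{L^*}$ is acyclic. Hence $L^*$ has Alexander polynomial one.
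\end{example}

\subsection{C-complexes}
The handlebody of a Casson move will usually link $L$, so it cannot be made disjoint from a C-complex. The smaller handlebody $V_{h-1}$ can be avoided. To see this we use transversality for maps to a wedge of circles, as in the theory of boundary links \cite{Gu}.

\begin{proposition} \label{prop-seifert}
Suppose that the colored link $L^*\subset S^3$ is obtained from $L$ by a Casson move. Then $L$ and $L^*$ have C-complexes with identical generalized Seifert matrices. Both can be chosen to have the same clasps as any given C-complex for $L$.
\end{proposition}

\begin{proof}
First suppose that there is one pair $(V,S)$, of height $h$, and let $F$ be a C-complex for $L$. The handlebody $V$ is a thickening of a wedge of circles that touches $L$ at one point. After an isotopy of $F$ preserving $L$, we may therefore assume that $V$ misses the clasps, and that $F\cap V$ consists of $\alpha$ and finitely many meridian disks of the solid tori of $V$.

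Let $r\colon V\to\bigvee S^1$ be a homotopy equivalence that sends $B_h$ to the wedge point, chosen so that these disks are the preimages of points $p_1,\dots,p_m$. By Lemma \ref{lem-pair}, the restriction of $r$ to $V_{h-1}$ is null-homotopic relative to the ball $B_{h-1}$. Since $V_{h-1}\cap\partial V\subset B_{h-1}$, we can homotope $r$ relative to $\partial V$ to a map $r'$ that sends $V_{h-1}$ to the wedge point. Make $r'$ transverse to the $p_k$.

Now replace each disk $r^{-1}(p_k)$ in $F$ by the component of $(r')^{-1}(p_k)$ that has the same boundary. These surfaces are connected, oriented and pairwise disjoint. The result is a C-complex $F'$ for $L$ that has the same clasps as $F$ and satisfies $F'\cap V_{h-1}=\alpha$.

The union $F^*=F'\cup S$ is a C-complex for $L^*$, and $H_1(F^*)=H_1(F')\oplus H_1(S)$. Curves in $\Int S$ and their push-offs bound in $\Int V_{h-1}$, so the two summands are orthogonal for every $\ep$. On $H_1(S)$ we get the Seifert form of $S$ or its transpose, according to the sign that $\ep$ assigns to the color of $\alpha$. By Lemma \ref{lem-pair}, the same matrices arise if we add $g$ trivial handles to the surface of that color in $F'$, where $g$ is the genus of $S$. This is the required C-complex for $L$.

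If the move uses several handlebodies, we do the same in each of them. The new summands are mutually orthogonal, since their curves bound in disjoint handlebodies.
\end{proof}

\section{Leveling the towers and the mirror construction} \label{S4}

\subsection{A movie for a topological cobordism}
In this subsection, $h\ge4$ is fixed, and $\Si$ is a topological cobordism from $J$ to $L$ in which every component meets $L$.

\begin{lemma} \label{lem-smooth}
There are a smooth surface $P\subset Y\times I$ and disjoint smooth Casson towers of height $h$ in the interior of $Y\times I$, one for each component of $\Si$, with the following properties. The boundary of $P$ consists of $\partial\Si$ and the attaching circles of the towers, and $P$ meets the towers only in these circles. Capping off these circles with disks gives a surface homeomorphic to $\Si$ relative to the boundary.
\end{lemma}

\begin{proof}
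After adding collars, we may assume that $\Si$ is a product near both ends. By \cite[\S9.3]{FQ}, it has a normal bundle that extends the smooth one near the ends. The bundle is trivial, since it is oriented and $\Si$ has no closed components. We thus get an embedding of $\Si\times\RR^2$ that is smooth near $\partial\Si\times\RR^2$.

Choose disjoint proper arcs that cut each component of $\Si$ into one disk. By Theorem \ref{thm-quinn}(1), an isotopy makes the embedding smooth near these arcs. Let $P$ be a thin neighborhood in $\Si$ of the boundary and the arcs. If $D$ is one of the complementary disks, then after shrinking the fibers, the embedding of $D\times\RR^2$ is smooth near $\partial D\times\RR^2$. Theorem \ref{thm-quinn}(2) gives a Casson tower in its image with attaching circle $\partial D$.
\end{proof}

The next result adapts the normal form of Kawauchi, Shibuya and Suzuki \cite{KSS} to this situation.

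\begin{proposition} \label{prop-movie}
There is a link $L'$ with $L\le L'$ that is obtained from $J$ by the following steps.
\begin{enumerate}
\item Add a split unlink $O$.
\item Add the Casson curves of finitely many Casson pairs of height $h$, whose handlebodies are embedded disjointly in $Y\sm(J\cup O)$.
\item Perform saddles along a collection $\beta$ of disjoint bands.
\end{enumerate}
The abstract surface traced out by these steps, with a disk for each circle added in (1) and (2), is homeomorphic to $\Si$ by a homeomorphism that matches corresponding boundary components.
\end{proposition}

\begin{proof}
Take $P$ and the towers from Lemma \ref{lem-smooth}, and write each tower as $V\times I$ using Lemma \ref{lem-pair}. The union of the towers is a regular neighborhood of a graph. Generically this graph projects injectively to $Y$, so an ambient isotopy moves it into a level $Y\times\{t_0\}$.

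Choose embeddings of the handlebodies $V$ in $Y$ as neighborhoods of the projected graph, with the orientations dictated by the towers. The given embedding of $V\times I$ and the product embedding onto $V\times[t_0-\delta,t_0]$ can be matched near the vertices. Along each edge they then differ by an element of $\pi_1(SO(3))=\ZZ/2$, and the nontrivial element is realized by a full twist in the corresponding handle of $V$. After changing the embeddings of the handlebodies by such twists, a further ambient isotopy carries each tower to $V\times[t_0-\delta,t_0]$, with attaching circle $C\times\{t_0\}$.

We may assume that $P$ leaves each $C\times\{t_0\}$ vertically upwards, and that the height function on $P$ is Morse with $t_0$ as a regular value. This gives a movie from $J$ to $L$. Apart from births, saddles and deaths, it has one event of type (2), which we call the \emph{insertion}. The handlebodies of the insertion are disjoint from the link that precedes it.

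Next we reorder the events. Let $M$ be the link between two consecutive events. Read forwards from $M$, a birth is supported near a point of $Y\sm M$, a saddle near an arc with its ends on $M$, and the insertion near a graph in $Y\sm M$. Read backwards from $M$, a death is supported near a point of $Y\sm M$, a saddle near an arc, and the insertion in its handlebodies. If the two supports can be separated by an isotopy that preserves $M$, then the events can be exchanged without changing the abstract surface.

A point can be moved away from any of these supports, and two 1-complexes in $Y$ can be separated by general position. So we can move all births to the beginning, then move the insertion ahead of all saddles and deaths, and then move all saddles ahead of the deaths. For the same reason, the saddles can be performed along disjoint bands, in any order.

After the saddles, the link is $L\cup O'$ with $O'$ a split unlink. Form a graph whose vertices are the components of $L\cup O'$ and whose edges are the bands that undo the saddles. Its components correspond to those of $\Si$, so each contains a vertex from $L$. Choose a spanning forest in which each tree has exactly one vertex from $L$, and perform the saddles of this forest last. Let $\beta$ consist of the other bands, and let $L'$ be the link that they produce. Read backwards from $L$ to $L'$, the movie is a ribbon concordance. Hence $L\le L'$, and the part of the surface below $L'$ has the required homeomorphism type.
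\end{proof}

\subsection{The mirror construction}
The next lemma is a version, inside a handlebody, of the classical fact that the sum of a knot and its reversed mirror image is ribbon.

\begin{lemma} \label{lem-mirror}
Let $(V,S)$ be a Casson pair of height at least four, with Casson curve $C$. There is an embedding of $V$ in $\Int V$ that defines a Casson move on $C$, such that the resulting knot $C^*$ admits a ribbon cobordism from the empty link in $V\times I$ which is a disk.
\end{lemma}

\begin{proof}
Write $V=Q\times[-1,1]$, where $Q$ is a planar surface and $\alpha\subset(\Int Q)\times\{-1\}$. Define embeddings $j_\pm\colon V\to V$ by
$$j_\pm(q,s)=\bigl(q,\pm\tfrac14(s+1)\bigr).$$
The knot $j_+(\partial S)$ is isotopic to $C$, and it meets $j_-(V)$ exactly in the arc $j_+(\alpha)=j_-(\alpha)$. Shrinking $Q$ slightly, away from the projection of $S$, puts $j_-(V)$ in $\Int V$. Thus $j_-$ defines a Casson move on $j_+(\partial S)$.

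Let $\tau$ be the closure of $j_+(\partial S\sm\alpha)$. The result $C^*$ of the move is the union of $\tau$ with its reflection in $Q\times\{0\}$. We may assume that $\tau$ is vertical near its endpoints and that $s$ is a Morse function on it. Spinning $\tau$ through a half turn gives the smooth disk
$$\{(q,\ s\cos\theta,\ 1-s\sin\theta)\mid (q,s)\in\tau,\ 0\le\theta\le\pi\}\subset Q\times[-1,1]\times I,$$
whose boundary is $C^*\times\{1\}$. The critical points of the last coordinate occur where $\theta=\pi/2$ and $s|_\tau$ is critical. Maxima of $s|_\tau$ give births, and interior minima give saddles. There are no deaths.
\end{proof}

\subsection{Main result} \label{subsec:main}

\begin{theorem} \label{thm-main}
Let $\Si\subset Y\times I$ be a topological cobordism from $J$ to $L$ in which every component meets $L$. Then there are links $L'$ and $L''$ such that
\begin{enumerate}
\item $L\le L'$;
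\item $L''$ is obtained from $L'$ by a Casson move;
\item there is a smooth ribbon cobordism from $J$ to $L''$ that is homeomorphic to $\Si$, by a homeomorphism matching corresponding boundary components.
\end{enumerate}
The Casson pairs in (2) can be taken to have any prescribed height $h\ge4$.
\end{theorem}

For concordances, the theorem has a converse.

\begin{corollary} \label{cor-main}
Two links $J,L\subset Y$ are topologically concordant if and only if there is a link $L'\ge L$ that is carried by a Casson move to a link $L''\ge J$. In particular, topological concordance is the equivalence relation generated by smooth concordance and Casson moves.
\end{corollary}

One direction of the corollary is Theorem \ref{thm-main}, and the other is Proposition \ref{prop-top}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $O$, $\beta$ and $L'$ from Proposition \ref{prop-movie}. Let $\mathcal V$ be the union of the handlebodies in that proposition, and let $\mathcal C\subset\mathcal V$ be the union of their Casson curves. Thus $L'$ is the result of the saddles $\beta$ on the link $M=J\cup O\cup\mathcal C$. Applying Lemma \ref{lem-mirror} in each component of $\mathcal V$, we get a Casson move that takes $\mathcal C$ to a link $\mathcal C^*\subset\mathcal V$. Let $\mathcal V^-\subset\Int\mathcal V$ be the union of the handlebodies of this move.

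Each component of $\mathcal V^-$ meets $M$ only in an arc of its boundary, so it is a thickening of a graph that touches $M$ at one point. Slide the ends of the bands $\beta$ off these arcs. By general position, the cores of the bands miss the graphs. Make the bands thin, and push them out of $\mathcal V^-$. All of this is done by an isotopy of $Y$ that preserves $M$, so it changes $L'$ only by an isotopy. The bands may still meet $\mathcal V$.

Now $L'$ meets $\mathcal V^-$ in the same arcs as $M$ does. Hence $\mathcal V^-$ defines a Casson move on $L'$, and we let $L''$ be the result. The move and the saddles have disjoint supports, so $L''$ is also the result of the saddles $\beta$ on $J\cup O\cup\mathcal C^*$.

A smooth cobordism from $J$ to $L''$ is now built in three steps. First perform the births of $O$. Then create $\mathcal C^*$ by means of the disks of Lemma \ref{lem-mirror}; this takes place in $\mathcal V$, which misses $J\cup O$. Finally, perform the saddles $\beta$. There are no deaths. Abstractly, this is the surface of Proposition \ref{prop-movie}, so it is homeomorphic to $\Si$.
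\end{proof}

\subsection{Applications} \label{subsec:app}
Combining Corollary \ref{cor-main} with Propositions \ref{prop-acyclic} and \ref{prop-seifert} gives a criterion for passing from the smooth category to the topological one.

\begin{corollary} \label{cor-transfer}
An invariant of smooth link concordance is an invariant of topological concordance if and only if it is unchanged by Casson moves. This holds in each of the following cases.
\begin{enumerate}
\item The invariant agrees on two links whenever there is an acyclic map between their exteriors that is a meridian preserving homeomorphism on the boundary.
\item The links are colored links in $S^3$, and the invariant is determined by the generalized Seifert matrices of a C-complex.
\end{enumerate}
\end{corollary}

We now turn to Question 1 of \cite{Si}. Two facts about algebraic concordance of generalized Seifert matrices are needed. It is an equivalence relation, and smoothly concordant colored links have algebraically concordant generalized Seifert matrices \cite[Theorem 1.12]{Si}.

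\begin{corollary} \label{cor-simian}
Topologically concordant colored links in $S^3$ have algebraically concordant generalized Seifert matrices. That is, \cite[Theorem 1.12]{Si} remains true with topological concordance in place of smooth concordance.
\end{corollary}

\begin{proof}
Let $J$ and $L$ be the two links. Take $L'$ and $L''$ from Corollary \ref{cor-main}, with the colorings inherited from $L$. By Proposition \ref{prop-seifert}, they have C-complexes with a common family $\{A^\ep\}$ of generalized Seifert matrices. Since $L$ is smoothly concordant to $L'$, its matrices are algebraically concordant to $\{A^\ep\}$. Since $J$ is smoothly concordant to $L''$, so are the matrices of $J$.
\end{proof}

\begin{remark}
The argument respects the usual side conditions in this subject. If C-complexes are required to have a clasp between each pair of colors, then the last sentence of Proposition \ref{prop-seifert} provides such C-complexes. If the links are required to have nonzero Alexander polynomial, then $L'$ and $L''$ have this property whenever $L$ and $J$ do, because it is preserved by smooth concordance \cite{Ka}.
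\end{remark}

Taking $L$ to be an unlink in Corollary \ref{cor-main}, we get a construction of all topologically slice links up to smooth concordance.

\begin{corollary} \label{cor-slice}
A link $J\subset S^3$ is topologically slice if and only if $J\le R^*$, where $R^*$ is obtained from a ribbon link $R$ by a Casson move. In particular, every topologically slice link is smoothly concordant to a link whose exterior admits an acyclic map to the exterior of a ribbon link.
\end{corollary}

\begin{remark} \label{rem-sharp}
If $R$ is the unknot, then $R^*$ has Alexander polynomial one by Example \ref{ex:unknot}. By \cite{HLR}, some topologically slice knots are not smoothly concordant to any such knot. Hence one cannot always take $L'=L$ in Theorem \ref{thm-main}.
\end{remark}

Our last application is to the 4-genus. Write $g_4^{\rm top}$, $g_4$ and $g_r$ for the least genus of a locally flat, smooth, or ribbon surface in $B^4$ bounded by a knot.

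\begin{corollary} \label{cor-genus}
For every knot $K\subset S^3$,
$$g_4^{\rm top}(K)=\min g_4(K'')=\min g_r(K''),$$
where $K''$ ranges over the results of Casson moves on knots $K'\ge K$. Consequently, if a smooth concordance invariant is unchanged by Casson moves and bounds $g_r$ from below, then it bounds $g_4^{\rm top}$ from below.
\end{corollary}

\begin{proof}
Each such $K''$ is topologically concordant to $K$, so $g_4^{\rm top}(K)\le g_4(K'')\le g_r(K'')$. Now take a locally flat surface of least genus for $K$, and remove from $B^4$ a small ball that misses it. The surface becomes a topological cobordism from the empty link to $K$. Theorem \ref{thm-main} gives a knot $K''$ that bounds a ribbon surface of the same genus. An invariant as in the last assertion has the same value on $K$ and $K''$.
\end{proof}

\subsection{Concluding remarks} \label{subsec:end}
Theorem \ref{thm-main} gives no bound on the genus of the handlebodies or on the number of bands, since we have no control over the number of double points in the towers of Theorem \ref{thm-quinn}. It would be interesting to know whether a smaller family of moves is enough. For instance, is every topologically slice knot smoothly concordant to one obtained from a ribbon knot by ordinary satellite operations whose companions have Alexander polynomial one?

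The roles of $J$ and $L$ in Corollary \ref{cor-main} are not symmetric. Remark \ref{rem-sharp} shows that the passage from $L$ to $L'$ is needed when $L$ is the unknot. We do not know whether it is needed when $J$ is the unknot. In other words, can every topologically slice knot be made smoothly slice by a Casson move on the knot itself?

\end{document}
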